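\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hen}{\mathbf{H}}
\newcommand{\Hpi}{\mathbf{H}^{\varpi}}
\newcommand{\Lring}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathfrak{L}_{\mathrm{val}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mred}{\leq_{\rm m}}
\newcommand{\ps}[1]{#1(\!(t)\!)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

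\numberwithin{equation}{section}

\title[Existential theories via Riemann's inequality]{Existential theories of henselian fields\\ via Riemann's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe and Fehm proved that existential theories of equicharacteristic henselian valued fields are many-one equivalent to those of their residue fields.
We give a short proof from textbook material, which includes the underlying transfer principles.
The model theory of tame fields, with its stability and henselian rationality theorems, is replaced by a saturation argument and a dimension count.
We also recover their list of theories many-one equivalent to the existential theory of $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A {\em transfer principle} for valued fields says that the truth of certain sentences depends only on the residue field and the value group.
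For henselian fields of residue characteristic zero, Ax--Kochen and Ershov proved such a principle for all sentences.
In positive characteristic their method is obstructed by immediate algebraic extensions.
Nevertheless, Anscombe and Fehm \cite{AF16} showed that the {\em existential} theory of an equicharacteristic henselian nontrivially valued field depends only on that of its residue field.
With Dittmann \cite{ADF23} they extended this to a language with a constant for a uniformizer, under the following hypothesis.
Recall that a field $k$ is {\em large} if it is existentially closed in $\ps{k}$.
\begin{enumerate}
\item[{\bf(R4)}] If a valuation on a field $F$ is trivial on a large subfield $k$ and has residue field $k$, then $k$ is existentially closed in $F$ as a field.
\end{enumerate}

On these two results rests the main theorem on henselian fields in \cite{AF}, Theorem~1.1 there.
To state it, let $\Lring$ be the language of rings, and let $\Lval$ be the language of valued fields with sorts for the field, the residue field and the value group.
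Let $\Hen$ be the $\Lval$-theory of equicharacteristic henselian nontrivially valued fields.
Let $\Hpi$ be the $\Lval(\varpi)$-theory which adds that the constant $\varpi$ has least positive value.
For an $\Lring$-theory $R$ of fields, $\Hen(R)$ and $\Hpi(R)$ arise by requiring that the residue field is a model of $R$.
An {\em $\exists_n$-sentence} is a prenex existential sentence with at most $n$ quantifiers.
Our aim is a simpler proof of the following (completed in Section~\ref{proof:1.1}):

\begin{theorem}[Anscombe--Fehm]\label{thm:main}
For every $\Lring$-theory $R$ of fields, the two sets in each of the following pairs are many-one equivalent:
\begin{enumerate}[$(a)$]
\item the existential consequences of $R$, and those of $\Hen(R)$;
\item assuming {\rm(R4)}, the existential consequences of $R$, and those of $\Hpi(R)$;
\item for any fixed $n$, the finite conjunctions of $\exists_n$-sentences that follow from $R$, and those that follow from $\Hen(R)$.
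\end{enumerate}
\end{theorem}

The passage from transfer principles to reductions is a compactness argument, so the difficulty lies in the transfer principles.
The one in \cite{AF16} is deduced from Kuhlmann's model theory of tame fields \cite{Kuh16}.
That theory depends on two deep theorems on valued function fields, the generalized stability theorem \cite{Kuh10} and the henselian rationality theorem \cite{Kuh19}, which are proven by reduction to rank one and an analysis of extensions of degree $p$.
There are geometric approaches to such theorems as well, see Temkin \cite{Temkin} and the recent proof of henselian rationality by Ducros and Loeser \cite{DL}, which uses stable completions.
The refinements of the transfer principles in \cite{AF26} follow the method of \cite{ADF23,AF}.

We use none of these results, and make two observations instead.
Firstly, a saturated extension of a tame field with divisible value group contains a spherically complete field with the old value group and the new residue field (Proposition~\ref{prp:spherical}).
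After moving the constants into this field, no immediate extensions are left to deal with.
Secondly, over such a field of constants, Riemann's inequality produces a function whose ramification index exceeds half of its degree, which leaves no room for defect (Proposition~\ref{prp:count}).
Both arguments work in arbitrary rank and characteristic.
To our knowledge this way of combining them is new.
The remaining steps are adapted from earlier work, as indicated in Remarks~\ref{rem:credit1} and~\ref{rem:credit2}, and are proven here in full.
Apart from basic model theory and valuation theory \cite{EP}, the proof of Theorem~\ref{thm:main} uses only Riemann's inequality, the bound ${\rm cd}_p\leq1$ for fields of characteristic $p$, and, for (b), Cohen's structure theorem and the largeness of henselian fields.

The valuation theory is done in Section~\ref{sec:functionfields} and applied in Section~\ref{sec:theories}.
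In Section~\ref{sec:Q} we add a direct derivation of \cite[Theorem 1.2]{AF} (proven in Section~\ref{proof:1.2}):

\begin{theorem}[Anscombe--Fehm]\label{thm:Q}
The existential theories of the following structures and classes all have the same many-one degree:
$(a)$~the field $\QQ$;
$(b)$~the field $\ps{\QQ}$;
$(c)$~$(\ps{\QQ},v_t)$;
$(d)$~$(\ps{\QQ},v_t,t)$;
$(e)$~large fields of characteristic zero;
$(f)$~all large fields;
$(g)$~all fields.
\end{theorem}

\section{Valued function fields}
\label{sec:functionfields}

\noindent
The goal of this section is Corollary~\ref{cor:place}, on valuations whose residue field is a perfect field of constants.

All valued fields in this paper are equicharacteristic.
We write $\OO_v$, $vK$, $Kv$ and $K^h$ for the valuation ring, value group, residue field and henselization of $(K,v)$, and we usually suppress $v$.
Existential closedness, written $\prec_\exists$, refers to $\Lval$ unless stated otherwise.
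As every element of the two auxiliary sorts is the value or the residue of a field element, an $\exists_n$-sentence true in $K$, with parameters from a subfield $C$, is already true in some $C(a_1,\dots,a_n)\subseteq K$.

\subsection{Spherically complete fields of constants}

\begin{definition}
A {\em ball} of a valued field $M$ is a set $\{y\in M: v(y-c)\geq\gamma\}$ with $c\in M$ and $\gamma\in vM$.
We call $M$ {\em spherically complete} if every chain of balls has a common point.
\end{definition}

\begin{remark}\label{rem:radii}
Trivially valued fields are spherically complete.
Also, the notion does not change if one allows radii $\gamma$ from an ordered group containing $vM$.
Indeed, only chains without a smallest member matter, and if $B'\subsetneq B$ are balls in the wider sense, with $a\in B'$ and $b\in B\setminus B'$, then the ordinary ball with centre $a$ and radius $v(a-b)$ lies between them.
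\end{remark}

\begin{lemma}\label{lem:basis}
Let $F/M$ be an extension of valued fields with $M$ spherically complete and $Fv=Mv$.
Every finite-dimensional $M$-subspace $V\subseteq F$ has a basis whose values are pairwise distinct modulo $vM$.
\end{lemma}

\begin{proof}
Suppose that $e_1,\dots,e_r\in V\setminus\{0\}$ have distinct values modulo $vM$, so that $v(\sum c_ie_i)=\min v(c_ie_i)$ for $c_i\in M$.
Let $W$ be their span, and suppose that $f\in V\setminus W$.
The sets
$$
 \{h'\in W: v(f-h')\geq v(f-h)\}=\{h'\in W: v(h'-h)\geq v(f-h)\},\qquad h\in W,
$$
form a chain, and in the coordinates $c_i$ each is a product of balls in the sense of Remark~\ref{rem:radii}.
So they have a common point $h_0$, and $e:=f-h_0$ has maximal value in $f+W$.
If $v(e)\in v(e_i)+vM$, then $Fv=Mv$ gives $c\in M$ with $v(e-ce_i)>v(e)$, a contradiction.
Hence we can continue with $e_{r+1}:=e$.
\end{proof}

Let $F/M$ be a function field of one variable with $M$ algebraically closed in $F$.
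We recall that the pole divisor of $f\in F\setminus M$ has degree $[F:M(f)]$, and that {\em Riemann's inequality} $\dim_M\mathcal{L}(D)\geq\deg D+1-g$ holds for every divisor $D$, where $g$ is the genus \cite[\S1.4]{Sti}.

\begin{proposition}\label{prp:count}
Let $M$ be spherically complete with divisible (possibly trivial) value group, and let $F/M$ be a valued function field of one variable with $Fv=Mv$.
Then $F^h=M(z)^h$ for some $z\in (F^h)^\times$ with $v(z)\notin vM$.
\end{proposition}

\begin{proof}
Finite extensions of $M$ have value group $vM$.
So Lemma~\ref{lem:basis} shows that $M$ is algebraically closed in $F$, and also that $v(y)\notin vM$ for some $y\in F^\times$.
The group $vM(y)=vM\oplus\ZZ v(y)$ has finite index in $vF$, and $vF/vM$ is torsion-free, so $vF/vM\cong\ZZ$.
Let $s\colon F^\times\rightarrow\ZZ$ be the resulting epimorphism.
Fix $x$ with $s(x)=1$, let $D$ be its pole divisor, put $d=\deg D$, and choose $n$ with $nd>d+2g$.

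By Lemma~\ref{lem:basis} and Riemann's inequality, $s$ takes at least $nd+1-g$ values on $\mathcal{L}(nD)\setminus\{0\}$.
Hence some quotient $f$ of two elements of $\mathcal{L}(nD)$ has $s(f)\geq nd-g$.
The divisor of $f$ is a difference of two effective divisors of degree $nd$, so its pole divisor has degree at most $nd$.
If the characteristic divides $s(f)$, replace $f$ by $xf$.
Now $m:=s(f)$ is nonzero in $Mv$, and
\begin{equation}\label{eqn:half}
 [F:M(f)]\leq(n+1)d<2(nd-g)\leq 2m.
\end{equation}
Since $s(f/x^m)=0$ and $Fv=Mv$, there is $c\in M^\times$ such that $cf/x^m$ has residue $1$.
By Hensel's lemma, $cf=z^m$ for some $z\in F^h$, and $v(z)=v(x)$.
In the tower
$$
 M(f)^h\;\subseteq\; M(z)^h\;\subseteq\; F^h=F\cdot M(f)^h
$$
the first step has ramification index $m$, and thus degree at least $m$.
The total degree is less than $2m$ by (\ref{eqn:half}), so the second step is trivial.
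\end{proof}

\subsection{Inertial fields}

We now describe the fields from which a spherically complete field can be reached by saturation.

\begin{definition}
A valued field $K$ is {\em inertial} if it is perfect and henselian, and the natural epimorphism of absolute Galois groups $G_K\rightarrow G_{Kv}$ is injective.
\end{definition}

\begin{remark}\label{rem:inertial}
For perfect henselian $K$, the last condition means that $[N:K]=[Nv:Kv]$ for every finite extension $N/K$.
In particular it implies that $vK$ is divisible.
It is also elementary: it says that for each irreducible $f\in K[X]$, the field $K[X]/(f)$ contains a root of a monic polynomial over $\OO_v$ of degree $\deg f$ with irreducible reduction.
In the terminology of \cite{Kuh16}, inertial means tame with divisible value group.
\end{remark}

\begin{lemma}\label{lem:inertial}
\begin{enumerate}[$(a)$]
\item Every valued field with perfect residue field $k$ has an inertial extension with residue field $k$.
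\item If $L$ is inertial, $K$ is algebraically closed in $L$, and $Lv/Kv$ is algebraic, then $Kv=Lv$ and $K$ is inertial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By Zorn's lemma, let $L$ be maximal among the algebraic extensions with residue field $k$.
Then $L$ is henselian and perfect.
Moreover $vL$ is divisible, since for a prime $\ell$, adjoining an $\ell$-th root of an element whose value is not in $\ell\, vL$ does not change the residue field.
Thus $I=\ker(G_L\rightarrow G_k)$ equals the ramification group, which is trivial in characteristic zero and pro-$p$ in characteristic $p>0$ \cite[\S5.3]{EP}.
In the latter case ${\rm cd}_p(G_k)\leq1$, that is, every extension of $G_k$ by a pro-$p$ group splits \cite[II.2.2, I.3.4]{Serre}.
The fixed field of a closed complement of $I$ has residue field $k$, so it equals $L$, and $I=1$.

(b): Clearly $K$ is perfect and henselian.
Each element of $Lv$ is separable over $Kv$, so by Hensel's lemma it lifts to an element of $L$ algebraic over $K$.
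Hence $Kv=Lv$.
The restriction $G_L\rightarrow G_K$ is surjective, and its composite with $G_K\rightarrow G_{Kv}$ is injective.
So $G_K\rightarrow G_{Kv}$ is injective.
\end{proof}

\begin{proposition}\label{prp:spherical}
Let $K$ be inertial and nontrivially valued, and let $K^*\succ K$ be $|K|^+$-saturated.
Then there is a spherically complete field $M$ with $K\subseteq M\subseteq K^*$, $vM=vK$ and $Mv=K^*v$.
\end{proposition}

\begin{proof}
Let $M$ be maximal among the intermediate fields with value group $vK$.
As $vK$ is divisible, $M$ is algebraically closed in $K^*$.
Adjoining an element with transcendental residue preserves the value group, so $K^*v/Mv$ is algebraic.
By Remark~\ref{rem:inertial} and Lemma~\ref{lem:inertial}(b), $M$ is inertial and $Mv=K^*v$.

Consider a chain of balls of $M$, with centres $c_i$ and radii $\gamma_i$.
It has at most one member of each radius, hence at most $|K|$ members.
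By saturation there is $a\in K^*$ with $v(a-c_i)\geq\gamma_i$ for all $i$.
If $a\in M$ we are done.
Otherwise $vM(a)\neq vM$ by maximality.
Extending $v$ to the algebraic closure of $K^*$ and factoring polynomials, we find $b$ algebraic over $M$ with $v(a-b)\notin vM$.
Then $v(b-c_i)\geq\gamma_i$ for all $i$, since otherwise $v(a-b)=v(b-c_i)\in vM$.

It remains to average the conjugates of $b$.
The residue extension of $M(b)/M$ is separable of the same degree, so the trace $\Tr$ of $M(b)/M$ reduces to the trace of the residue extension, which is nonzero.
Thus there is $\lambda\in M(b)$ with $v(\lambda)\geq0$ and $\Tr(\lambda)=1$.
Since conjugates over the henselian field $M$ have equal values,
$$
 v\big(\Tr(\lambda b)-c_i\big)=v\big(\Tr(\lambda(b-c_i))\big)\geq\gamma_i\quad\mbox{for all }i.
$$
So $\Tr(\lambda b)\in M$ lies in every ball of the chain.
\end{proof}

\subsection{Existential closedness}

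\begin{proposition}\label{prp:ec}
Let $K$ be inertial and nontrivially valued.
Then $K\prec_\exists F$ for every extension of valued fields $F/K$ with $Fv=Kv$.
\end{proposition}

\begin{proof}
First let $F/K$ be a function field of one variable.
Take a $|K|^+$-saturated elementary extension $(F^*,K^*)$ of the pair of valued fields $(F,K)$, and take $M\subseteq K^*$ as in Proposition~\ref{prp:spherical}.
By elementarity, $F^*v=K^*v=Mv$, and elements of $F$ transcendental over $K$ stay transcendental over $K^*$.
So Proposition~\ref{prp:count} applies to the compositum $MF\subseteq F^*$, and gives $F\subseteq M(z)^h$ with $v(z)\notin vM$.
As $vM$ is divisible and nontrivial, some elementary extension $M'$ of $M$ contains an element $z'$ whose value realizes the cut of $v(z)$ in $vM$.
This cut determines the valuation on $M(z)$, because $v(\sum c_iz^i)=\min v(c_iz^i)$.
Hence $z\mapsto z'$ defines an $M$-embedding of valued fields $M(z)\rightarrow M'$.
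It extends to $M(z)^h$, since $M'$ is henselian, as $M$ is (by the proof of Proposition~\ref{prp:spherical}).
So an existential sentence with parameters from $K$ that holds in $F$ holds successively in $M'$, in $M$, in $K^*$ and in $K$.

In general we may assume that $F$ is inertial, by Lemma~\ref{lem:inertial}(a).
Given $a_1,\dots,a_n\in F$, let $K_i$ be the relative algebraic closure of $K(a_1,\dots,a_i)$ in $F$.
Then $K_0=K$ by Remark~\ref{rem:inertial}, and each $K_i$ is inertial by Lemma~\ref{lem:inertial}(b).
The first case, applied to the finitely generated subextensions of $K_{i+1}/K_i$, gives $K_i\prec_\exists K_{i+1}$.
Thus $K\prec_\exists K_n$, which suffices.
\end{proof}

\begin{corollary}\label{cor:place}
Let $(F,v)$ be a valued field with a perfect subfield $k$ such that $v$ is trivial on $k$ and $Fv=k$.
Every existential $\Lval$-sentence with parameters from $k$ that holds in $F$ also holds in $(k(t)^h,v_t)$.
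In particular, {\rm(R4)} holds for perfect $k$.
\end{corollary}

\begin{proof}
We may assume that $v$ is nontrivial, as otherwise $F=k$, and that $F$ is inertial, by Lemma~\ref{lem:inertial}(a).
Pick $x\in F^\times$ with $v(x)>0$.
The relative algebraic closure of $k(x)$ in $F$ is existentially closed in $F$, by Lemma~\ref{lem:inertial}(b) and Proposition~\ref{prp:ec}.
So the sentence holds in a finite extension $E\subseteq F$ of $k(x)$.
Proposition~\ref{prp:count} with $M=k$ gives $E^h=k(z)^h$ with $v(z)\neq0$, and this is isomorphic over $k$ to $k(t)^h$ via $z\mapsto t^{\pm1}$.
The last claim follows from $k(t)^h\subseteq\ps{k}$.
\end{proof}

\begin{remark}\label{rem:credit1}
Lemma~\ref{lem:basis} is classical, cf.~\cite{Baur}, and comparing Riemann--Roch spaces with their reductions is a standard technique for constant reductions of function fields, cf.~\cite{Matignon}.
The statements of Propositions~\ref{prp:count} and~\ref{prp:ec} follow from \cite{Kuh10} and \cite{Kuh16}, respectively.
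Lemma~\ref{lem:inertial}(a) and its proof by complements go back to \cite{KPR}.
Lemma~\ref{lem:inertial}(b) and the reduction to transcendence degree one are from \cite{Kuh16}.
The descent to a finite extension of $k(x)$ in Corollary~\ref{cor:place} follows \cite[\S5]{AF16}, and (R4) for perfect fields is due to Kuhlmann \cite[Theorem 17]{Kuh04}.
\end{remark}

\section{Existential theories of henselian valued fields}
\label{sec:theories}

\noindent
We now prove that inclusions of existential theories lift from the residue fields, first for $\Hen$ and then for $\Hpi$, and deduce Theorem~\ref{thm:main}.
Throughout, $\FF$ denotes the relevant prime field.

\subsection{Coefficient fields}

A {\em coefficient field} of $(K,u)$ is a subfield of $\OO_u$ that maps onto $Ku$.

\begin{lemma}\label{lem:lift}
Let $(K,u)$ be henselian, possibly with additional structure.
\begin{enumerate}[$(a)$]
\item If $K$ is perfect, it has a coefficient field.
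\item If $C\subseteq\OO_u$ is a subfield with $Ku/Cu$ separable, then some elementary extension of $K$ has a coefficient field containing $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subfield $C\subseteq\OO_u$, every finitely generated separable subextension of $Ku/Cu$ lifts to a subfield of $\OO_u$ containing $C$: lift a separating transcendence basis and apply Hensel's lemma to a primitive element.
In (a), a maximal subfield of $\OO_u$ is perfect, and therefore a coefficient field.
In (b), compactness gives $K_1\succ K$ and a subfield $C_1\supseteq C$ of its valuation ring with $C_1u=Ku$.
The extension $K_1u/Ku$ is elementary, hence separable, so we can iterate and take the union.
\end{proof}

\subsection{Nontrivial valuations}

\begin{proposition}\label{prp:mon}
Let $(K,v),(L,w)\models\Hen$ and $n\geq0$.
If every $\exists_n$-sentence true in $Kv$ is true in $Lw$, then every $\exists_n$-sentence true in $(K,v)$ is true in $(L,w)$.
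\end{proposition}

\begin{proof}
In characteristic $p>0$, the perfect hull of $L$ is the union of the chain of valued fields $L^{1/p^i}$, each isomorphic to $L$ by Frobenius, so it satisfies the same existential sentences as $L$.
We may therefore assume that $L$ is perfect, and then also that it is $\aleph_1$-saturated.
By hypothesis and saturation, $Lw$ realizes the quantifier-free type of each $n$-tuple from $Kv$.
So every subfield of $Kv$ generated by at most $n$ elements embeds into $Lw$.

Let $\psi$ be an $\exists_n$-sentence true in $K$.
It holds in some $E=\FF(a_1,\dots,a_n)\subseteq K$.
If $v$ is trivial on $E$, then $Ev\cong E$ is generated by $n$ elements.
If not, then ${\rm trdeg}(Ev/\FF)<n$, so each finitely generated subfield of $Ev$ is generated by at most $n$ elements, namely a separating transcendence basis and a primitive element.
In both cases all finitely generated subfields of the countable field $Ev$ embed into $Lw$.
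As $Lw$ is $\aleph_1$-saturated and perfect, so do $Ev$ and its perfect hull $k$.

The perfect hull of $E^h$ satisfies $\psi$ and has residue field $k$.
By Lemma~\ref{lem:lift}(a) and Corollary~\ref{cor:place}, $\psi$ holds in $k(t)^h$.
Again by Lemma~\ref{lem:lift}(a), $k$ embeds into $\OO_w$.
Sending $t$ to a nonzero element of positive value extends this to an embedding of valued fields $k(t)^h\rightarrow L$.
Thus $\psi$ holds in $L$.
\end{proof}

\subsection{Valuations with a uniformizer}

We write $\Th_\exists$ for the existential theory of a structure.

\begin{proposition}\label{prp:monpi}
Let $(K,v,\pi),(L,w,\rho)\models\Hpi$, and assume that {\rm(R4)} holds or that both fields have characteristic zero.
If $\Th_\exists(Kv)\subseteq\Th_\exists(Lw)$, then $\Th_\exists(K,v,\pi)\subseteq\Th_\exists(L,w,\rho)$.
\end{proposition}

\begin{proof}
Passing to elementary extensions, we may assume that $K$ and $L$ are $\aleph_1$-saturated and that $k:=Kv$ embeds into $Lw$.
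Then $(\ps{k},v_t,t)$ embeds into $(\ps{Lw},v_t,t)$.
So it is enough to prove
\begin{equation}\label{eqn:series}
 \Th_\exists(K,v,\pi)=\Th_\exists(\ps{k},v_t,t),
\end{equation}
since the same proof then applies to $L$.

Let $u$ be the coarsening of $v$ with valuation ring $\OO_v[1/\pi]$.
It is henselian, and trivial on $\FF(\pi)$.
The valuation induced by $v$ on $Ku$ has value group $\ZZ$, and it is complete by saturation.
By Cohen's structure theorem, $Ku\cong\ps{k}$, with the residue of $\pi$ corresponding to $t$.
This field is separable over $\FF(t)$, because in characteristic $p>0$ we have $\FF(t)^{1/p}=\FF(t^{1/p})$ and $t^{1/p}\notin\ps{k}$.
By Lemma~\ref{lem:lift}(b), there is $(K',v,u,\pi)\succ(K,v,u,\pi)$ in which $u$ has a coefficient field $C\ni\pi$.
The residue map of $u$ identifies $(C,v,\pi)$ with an elementary extension of $(\ps{k},v_t,t)$.
In particular $C$ is henselian and nontrivially valued, hence large \cite{Pop}.
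By (R4), or by Corollary~\ref{cor:place} in characteristic zero, $C$ is existentially closed in $K'$ as a field.

So there is a $C$-embedding of fields from $K'$ into an elementary extension of $(C,v,\pi)$.
It respects the valuations, because in every model of $\Hpi$ both the valuation ring and its complement are defined by existential $\Lring(\varpi)$-formulas:
$$
 x\in\OO_v\;\Longleftrightarrow\;\exists y\,(y^2+y=\varpi x^2),
 \qquad
 x\notin\OO_v\;\Longleftrightarrow\;\exists y\in\OO_v\,(\varpi xy=1).
$$
In the first equivalence, $\Rightarrow$ is Hensel's lemma.
Conversely, if $v(x)<0$ then $v(\varpi x^2)$ is negative and not divisible by $2$, whereas a negative value of $y^2+y$ equals $2v(y)$.
Thus $(C,v,\pi)\prec_\exists(K',v,\pi)$, which gives (\ref{eqn:series}).
\end{proof}

\begin{remark}\label{rem:credit2}
In Proposition~\ref{prp:mon}, the use of Frobenius is from \cite{AF16} and the count of generators is from \cite[Lemma 3.23]{AF}.
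Lemma~\ref{lem:lift}(b) and Proposition~\ref{prp:monpi} follow \cite[\S4]{ADF23}, specialized to the single parameter $\pi$.
The compactness argument below is the usual one, as in \cite[\S2.1]{AF}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:1.1}

Let $T=\Hen$ in (a) and (c), and $T=\Hpi$ in (b).
Let $\Phi$ and $\Psi$ be the sets of sentences of the shape under consideration, in $\Lring$ and in the language of $T$, respectively.
Relativization to the residue field sort is a computable map $\Phi\rightarrow\Psi$, $\varphi\mapsto\varphi^{\rm res}$.
Up to logical equivalence, $\Phi$ is closed under finite conjunctions and disjunctions.
In (c) this holds because the disjuncts in a disjunction of $\exists_n$-sentences of $\Lring$ can share their quantifiers.

Fix $\psi\in\Psi$, and let $\Sigma=\{\varphi\in\Phi: T\models\varphi^{\rm res}\rightarrow\psi\}$.
For any $K\models T\cup\{\psi\}$, Proposition~\ref{prp:mon} or~\ref{prp:monpi} shows that
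$$
 T\cup\{\varphi^{\rm res}:\varphi\in\Phi,\ Kv\models\varphi\}\models\psi,
$$
so by compactness $Kv$ satisfies a member of $\Sigma$.
By compactness again, $T\models\psi\leftrightarrow\varphi^{\rm res}$ for some $\varphi\in\Phi$ equivalent to a finite disjunction of members of $\Sigma$.
As $T$ is computably axiomatized, a search through all proofs finds some $\varphi\in\Phi$ with $T\models\psi\leftrightarrow\varphi^{\rm res}$.
This defines a computable map $\epsilon\colon\Psi\rightarrow\Phi$ with
\begin{equation}\label{eqn:epsilon}
 K\models\psi\quad\Longleftrightarrow\quad Kv\models\epsilon\psi\qquad\mbox{for all }K\models T,\ \psi\in\Psi.
\end{equation}
Every $k\models R$ is the residue field of a model of $T$, namely of $\ps{k}$.
Therefore
$$
 R\models\varphi\;\Longleftrightarrow\; T(R)\models\varphi^{\rm res}
 \qquad\mbox{and}\qquad
 T(R)\models\psi\;\Longleftrightarrow\; R\models\epsilon\psi
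$$
for all $\varphi\in\Phi$ and $\psi\in\Psi$.
These are the two reductions.\qed

\begin{remark}\label{rem:variants}
The reductions do not depend on $R$.
The proof is unchanged if $\Phi$ and $\Psi$ are closed under $\wedge$ and $\vee$, as the fragments in \cite{AF} are.
It also gives (\ref{eqn:epsilon}) without (R4) when $T$ is $\Hpi$ together with the axioms for characteristic zero.
\end{remark}

\section{The existential theory of the rational numbers}
\label{sec:Q}

\noindent
Theorem~\ref{thm:Q} follows from (\ref{eqn:epsilon}) and two further facts.
One is Ax's theorem, used also in \cite{AF}: it is decidable whether an $\Lring$-sentence holds in $\FF_p$ for all primes $p$, and whether it does so for all but finitely many $p$ (see \cite{Ax} or \cite[\S20.9]{FJ}).
The other is a definability statement.

\subsection{Two formulas}

The following lemma is contained in the general results of \cite{AF17}, but explicit formulas are easy to give.

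\begin{lemma}\label{lem:formulas}
There are existential $\Lring$-formulas $\mu(x)$ and $\delta(x)$ such that, in $\ps{\QQ}$, $\mu$ defines $t\QQ[\![t]\!]$ and $\delta$ defines a set between $\QQ$ and $\QQ[\![t]\!]$.
\end{lemma}

\begin{proof}
Let $\mu(x)$ say that $1-x^2$ and $1+x^4$ are squares.
If $v_t(x)>0$, this holds by Hensel's lemma.
If $v_t(x)<0$, it fails because the lowest coefficient of $1-x^2$ is negative.
If $v_t(x)=0$, it fails because, by Fermat, $1+\alpha^4$ is not a rational square for $\alpha\in\QQ^\times$.

Let $\delta(x)$ say that for some $y$, $1+2y^2$ is a square and $y^2-x^2$ is a sum of four squares.
Looking at lowest coefficients, the first condition forces $v_t(y)\geq0$, and then the second forces $v_t(x)\geq0$.
Every rational $x$ satisfies $\delta$ by Lagrange's four-square theorem, since the Pell equation $z^2-2y^2=1$ has integer solutions with $y$ arbitrarily large.
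\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}\label{proof:1.2}

Call the seven theories $T_a,\dots,T_g$, and write $\mred$ for many-one reducibility.
Trivially $T_b\mred T_c\mred T_d$, and $T_d\mred T_a$ by Remark~\ref{rem:variants}.
Every $\ps{k}$ is large, and a large field $k$ has the same existential theory as $\ps{k}$.
So $T_f$ is the common existential theory of the fields $\ps{k}$, and likewise $T_e=T_b$, because $\ps{\QQ}\subseteq\ps{k}$ in characteristic zero.
It remains to prove $T_a\mred T_b\mred T_f\mred T_g\mred T_a$.
Let $\epsilon$ be as in (\ref{eqn:epsilon}) for $T=\Hen$, and note that an existential sentence holds in all fields if and only if it holds in all prime fields.

$T_a\mred T_b$:
Over $\QQ$, an existential sentence is effectively equivalent to one of the form $\exists\underline{x}\;f(\underline{x})=0$ with $f\in\ZZ[\underline{X}]$.
By Lemma~\ref{lem:formulas}, this holds in $\QQ$ if and only if $\exists\underline{x}\,(\bigwedge_i\delta(x_i)\wedge\mu(f(\underline{x})))$ holds in $\ps{\QQ}$.

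$T_b\mred T_f$:
Given $\varphi$, decide whether $\epsilon\varphi$ holds in almost all $\FF_p$.
If not, then by compactness it fails in a field of characteristic zero, hence in $\QQ$.
So $\varphi\notin T_b$, and we output $0=1$.
Otherwise, search for an integer $N\geq1$ such that $\epsilon\varphi\vee N=0$ holds in all $\FF_p$, and output $\varphi\vee N=0$.
This sentence holds in all $\ps{k}$ if and only if $\epsilon\varphi\vee N=0$ holds in all prime fields.
That is equivalent to $\QQ\models\epsilon\varphi$, and thus to $\varphi\in T_b$.

$T_f\mred T_g$:
The map $\epsilon$ is a reduction.

$T_g\mred T_a$:
Given $\varphi$, output $\varphi$ if it holds in all $\FF_p$, and $0=1$ otherwise.\qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{ADF23} S.~Anscombe, P.~Dittmann and A.~Fehm. Axiomatizing the existential theory of $\ps{\FF_q}$. {\em Algebra Number Theory} 17:2013--2032, 2023.

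\bibitem{AF16} S.~Anscombe and A.~Fehm. The existential theory of equicharacteristic henselian valued fields. {\em Algebra Number Theory} 10:665--683, 2016.

\bibitem{AF17} S.~Anscombe and A.~Fehm. Characterizing diophantine henselian valuation rings and valuation ideals. {\em Proc. Lond. Math. Soc.} 115:293--322, 2017.

\bibitem{AF} S.~Anscombe and A.~Fehm. Interpretations of syntactic fragments of theories of fields. arXiv:2312.17616.

\bibitem{AF26} S.~Anscombe and A.~Fehm. Existential fragments of theories of henselian valued fields. arXiv:2601.17395, 2026.

\bibitem{Ax} J.~Ax. The elementary theory of finite fields. {\em Ann. of Math.} 88:239--271, 1968.

\bibitem{Baur} W.~Baur. On the elementary theory of pairs of real closed fields.~II. {\em J. Symbolic Logic} 47:669--679, 1982.

\bibitem{DL} A.~Ducros and F.~Loeser. Nash structure of curves over a valued field and tame henselian rationality. arXiv:2608.00659, 2026.

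\bibitem{EP} A.~J.~Engler and A.~Prestel. {\em Valued Fields}. Springer, 2005.

\bibitem{FJ} M.~D.~Fried and M.~Jarden. {\em Field Arithmetic}. Third edition, Springer, 2008.

\bibitem{Kuh04} F.-V.~Kuhlmann. Places of algebraic function fields in arbitrary characteristic. {\em Adv. Math.} 188:399--424, 2004.

\bibitem{Kuh10} F.-V.~Kuhlmann. Elimination of ramification I: The generalized stability theorem. {\em Trans. Amer. Math. Soc.} 362:5697--5727, 2010.

\bibitem{Kuh16} F.-V.~Kuhlmann. The algebra and model theory of tame valued fields. {\em J. reine angew. Math.} 719:1--43, 2016.

\bibitem{Kuh19} F.-V.~Kuhlmann. Elimination of ramification II: Henselian rationality. {\em Israel J. Math.} 234:927--958, 2019.

\bibitem{KPR} F.-V.~Kuhlmann, M.~Pank and P.~Roquette. Immediate and purely wild extensions of valued fields. {\em Manuscripta Math.} 55:39--67, 1986.

\bibitem{Matignon} M.~Matignon. Genre et genre r\'esiduel des corps de fonctions valu\'es. {\em Manuscripta Math.} 58:179--214, 1987.

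\bibitem{Pop} F.~Pop. Embedding problems over large fields. {\em Ann. of Math.} 144:1--34, 1996.

\bibitem{Serre} J.-P.~Serre. {\em Galois Cohomology}. Springer, 1997.

\bibitem{Sti} H.~Stichtenoth. {\em Algebraic Function Fields and Codes}. Second edition, Springer, 2009.

\bibitem{Temkin} M.~Temkin. Stable modification of relative curves. {\em J. Algebraic Geom.} 19:603--677, 2010.

\end{thebibliography}

\end{document}
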